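# Restrictions of Free Arrangements and Free Multiplicities on Unimodular Arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which unimodular hyperplane arrangements occur as restrictions of free arrangements, and which carry a free multiplicity. Over every field, both classes consist exactly of the arrangements whose matroid comes from a chordal graph. In particular, Orlik's conjecture holds whenever the restriction is unimodular, with no hypothesis on the ambient free arrangement or on the codimension.

More generally, outside characteristic two, a restriction of a free arrangement whose matroid is ternary or quaternary is supersolvable unless it has the rank-three whirl as a minor. The proofs use a Mayer–Vietoris complex of derivation modules, which constrains every interval of the intersection lattice.

## 1. Introduction

Orlik conjectured that the restriction of a free arrangement to any of its hyperplanes is free. Edelman and Reiner disproved this in rank five [ER]. DiPasquale found further counterexamples, including one of rank four [D]. Its nonfree restriction is the six-line arrangement $X_3$, whose matroid is the whirl $\mathcal W^3$. A weaker statement survives: Ziegler proved that the restriction of a free arrangement to one of its hyperplanes carries a free multiplicity [Z1].

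This leaves two problems. Which arrangements are restrictions of free arrangements? Which arrangements carry a free multiplicity? Throughout, multiplicities are positive.

Several partial answers are known. Generic arrangements of rank at least three that are not Boolean carry no free multiplicity [Y, Proposition 4.1]. DiPasquale proved that the support of a free multiplicity is $k$-formal for every $k$ in the sense of Brandt and Terao [BT], and that a graphic arrangement carries a free multiplicity only when its graph is chordal [D]. The free multiplicities on $X_3$ are found in [DW], and those on graphic arrangements were recently classified in [G].

Call an arrangement *unimodular* if its matroid is regular. Liang and Wang proved that a unimodular arrangement is free exactly when its matroid comes from a chordal graph [LW]. That theorem concerns multiplicity one, and it does not cover unimodular restrictions of other free arrangements. We solve both problems for this class.

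**Theorem 1.1.** *For a unimodular arrangement $\mathcal B$ over any field, each of the following conditions implies the others.*

1. *$\mathcal B$ is a restriction, of any codimension, of a free arrangement.*
2. *$\mathcal B$ carries a free multiplicity.*
3. *$\mathcal B$ is free.*
4. *$M(\mathcal B)$ is the cycle matroid of a chordal graph.*

The equivalence of (3) and (4) is the theorem of [LW]. The new implications start from (1) and (2). They follow from a structure theorem that extends to nonregular matroids.

**Theorem 1.2.** *Let $\mathcal B$ be a restriction of an arrangement that carries a free multiplicity. Assume that neither $\mathcal W^3$ nor the Fano matroid $F_7$ is a minor of $M(\mathcal B)$, and that at least one of $U_{2,6}$ and $U_{3,6}$ is not a minor of $M(\mathcal B)$.*

*Then $M(\mathcal B)$ is obtained by direct sums and parallel connections from cycle matroids of chordal graphs and simple matroids of rank at most two. In particular, $\mathcal B$ is supersolvable and free.*

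The assumption on uniform minors holds for every matroid representable over $\mathbb F_3$ or $\mathbb F_4$. Neither $\mathcal W^3$ nor $F_7$ can be removed from the statement. We have not determined whether the assumption on uniform minors is needed, and we do not solve the two problems for arbitrary arrangements.

The difficulty is that freeness does not pass to restrictions, so an induction on the restricted arrangement cannot assume it. We work instead with the modules of the ambient arrangement. For a flat $F$, let $D_F$ be the derivation module of the localization at $F$, with the induced multiplicity.

**Theorem 1.3.** *Let $(\mathcal A,m)$ be a free multiarrangement with ground set $E$, let $T$ be a flat, and let $s\ge0$. Let $F_1,\dots,F_k$ be flats containing $T$. Suppose that every flat $G\supseteq T$ with $\operatorname{rk}G\le\operatorname{rk}T+s$ lies in some $F_i$. Then the complex*
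$$
0\longrightarrow D_E\longrightarrow\bigoplus_i D_{F_i}\longrightarrow\bigoplus_{i<j}D_{F_i\cap F_j}\longrightarrow\cdots,
$$
*with $D_E$ in position $0$, is exact in positions $0,\dots,s$.*

For two flats and multiplicity one, this is the complex studied by a depth argument in [LW, Section 4]. Cohomological criteria for freeness go back to Yuzvinsky [Yu], and our depth argument is a form of the Peskine–Szpiro acyclicity lemma [PS]. The obstructions that we extract in degree zero are instances of the higher formality conditions of [BT, D]. What we need, and what Theorem 1.3 provides, is that they hold on every interval of the lattice and over every field.

After the definitions in Section 2, we prove Theorem 1.3 in Section 3. Section 4 contains two matroid arguments, and Section 5 deduces Theorems 1.1 and 1.2. Section 6 gives applications and sharpness examples.

## 2. Preliminaries

We refer to [O] for matroids and to [OT] for arrangements. A *line* is a flat of rank two, and it is *long* if it has at least three points. A *triangle* is a three-element circuit. The whirl $\mathcal W^3$ consists of three noncollinear points together with one further point on each of the three lines they span, the three further points being noncollinear. If those three points are collinear instead, the matroid is $M(K_4)$.

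**Definition 2.1.** An *interval* of a matroid $N$ is the simplification of $(N|F)/T$, where $T\subseteq F$ are flats of $N$.

Its flats correspond to the flats of $N$ between $T$ and $F$. An interval of an interval is again an interval. Every minor of $N$ has the form $N/C\setminus D$ with $C$ independent and $D$ coindependent [O, Lemma 3.3.2]. Taking $T=\operatorname{cl}(C)$ and $F=E(N)$ gives the following fact:

$$
\text{every simple minor of }N\text{ is a spanning submatroid of an interval of }N. \tag{2.1}
$$

We use two classical excluded-minor results.

* **Tutte** [O, Theorem 6.6.7]. A binary matroid is graphic if and only if it has none of $F_7$, $F_7^*$, $M^*(K_5)$, $M^*(K_{3,3})$ as a minor.
* **Walton**; see [O, Section 12.2]. A $3$-connected nonbinary matroid of rank and corank at least three has one of $\mathcal W^3$, $Q_6$, $P_6$, $U_{3,6}$ as a minor.

Each of $Q_6$, $P_6$ and $U_{3,6}$ contains $U_{3,5}$. A $3$-connected nonbinary matroid of corank at most two is $U_{n-2,n}$ for some $n$. Hence

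$$
\text{a }3\text{-connected nonbinary matroid of rank at least three has a }\mathcal W^3\text{- or }U_{3,5}\text{-minor.} \tag{2.2}
$$

Let $\mathcal A=\{H_e:e\in E\}$ be a finite set of linear hyperplanes in a vector space $V$ of dimension $\ell$ over a field $\mathbb K$. Write $H_e=\ker\alpha_e$ and $S=\operatorname{Sym}(V^*)$. The forms $\alpha_e$ represent the simple matroid $M(\mathcal A)$. For a flat $F$, put
$$
\langle F\rangle=\operatorname{span}\{\alpha_e:e\in F\},\qquad X_F=\bigcap_{e\in F}H_e .
$$

A *restriction* of $\mathcal A$ is an arrangement $\{H_e\cap X_T:e\notin T\}$ in $X_T$, where $T$ is a flat, possibly empty. Its matroid is the interval between $T$ and $E$. More generally, the interval between $T$ and $F$ has a *natural representation*. It consists of the images in $V^*/\langle T\rangle$ of the forms $\alpha_e$ with $e\in F\setminus T$, one from each parallel class.

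**Definition 2.2.** For a multiplicity $m:E\to\mathbb Z_{>0}$ and a flat $F$, set
$$
D_F=\{\theta\in\operatorname{Der}_{\mathbb K}(S):\theta(\alpha_e)\in\alpha_e^{m(e)}S\text{ for all }e\in F\}.
$$
We call $m$, or the pair $(\mathcal A,m)$, *free* if $D_E$ is a free $S$-module. The arrangement is *free* if $m=1$ is free.

Derivations are graded by the degree of their coefficients. Since $m$ is positive, the degree-zero part of $D_F$ is the space $X_F$ of constant vector fields. Supersolvable arrangements are free [OT, Theorem 4.58].

The next lemma is standard. We include a proof valid over any field.

**Lemma 2.3.** *If $D_E$ is free, then so is $D_F$ for every flat $F$.*

*Proof.* Put $S'=\operatorname{Sym}\langle F\rangle$, and let $D'$ be the kernel of the evaluation map
$$
S'\otimes V\longrightarrow\bigoplus_{e\in F}S'/(\alpha_e^{m(e)}).
$$
This is a graded torsion-free $S'$-module of rank $\ell$, and $D_F=S\otimes_{S'}D'$ by flatness.

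Let $\mathfrak p\subset S$ be the prime generated by $\langle F\rangle$. Since $F$ is a flat, $\alpha_e\notin\mathfrak p$ for $e\notin F$. Thus $(D_F)_{\mathfrak p}=(D_E)_{\mathfrak p}$ is free of rank $\ell$. The minimal number of generators of $D'$ equals the dimension of $D_F\otimes\kappa(\mathfrak p)$ over the residue field $\kappa(\mathfrak p)$, which is $\ell$. Therefore $D'$ is free, and so is $D_F$. ∎

## 3. Covers of free multiarrangements by flats

Given flats $F_1,\dots,F_k$, write $F_I=\bigcap_{i\in I}F_i$, with $F_\varnothing=E$. The complex of Theorem 1.3 has terms
$$
C^p=\bigoplus_{|I|=p}D_{F_I}.
$$
Its differential is the alternating sum of the inclusions $D_{F_I}\subseteq D_{F_{I\cup\{i\}}}$.

*Proof of Theorem 1.3.* We first show that $C^\bullet$ becomes exact at every prime $\mathfrak p$ of height at most $s$. The set $Z=\{e:\alpha_e\in\mathfrak p\}$ is a flat of rank at most $s$. By hypothesis, the closure of $Z\cup T$ lies in some $F_i$.

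The forms outside $Z$ are units in $S_{\mathfrak p}$, so $(D_F)_{\mathfrak p}$ depends only on $F\cap Z$. For every $I$ we have
$$
F_I\cap Z=F_{I\cup\{i\}}\cap Z.
$$
Pairing the summands $I$ and $I\cup\{i\}$, for $i\notin I$, exhibits $C^\bullet_{\mathfrak p}$ as a shifted mapping cone of an isomorphism. It is therefore exact.

If $C^\bullet$ is exact, there is nothing more to prove. Otherwise, let $p$ be least with $H^p(C^\bullet)\ne0$, and let $Q$ be the cokernel of $C^{p-1}\to C^p$. By Lemma 2.3 and the choice of $p$,
$$
0\longrightarrow C^0\longrightarrow\cdots\longrightarrow C^p\longrightarrow Q\longrightarrow0
$$
is a free resolution.

Choose an associated prime $\mathfrak p$ of $H^p(C^\bullet)$. Since $H^p(C^\bullet)\subseteq Q$, the module $Q_{\mathfrak p}$ has depth zero. The Auslander–Buchsbaum formula gives
$$
\operatorname{ht}\mathfrak p=\operatorname{pd}Q_{\mathfrak p}\le p.
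$$
The first part of the proof shows that $\operatorname{ht}\mathfrak p>s$. Hence $p>s$. ∎

We now pass to degree zero. Let $\Phi$ be a covariant functor from the poset of flats containing $T$ to vector spaces. Define a chain complex by
$$
K_p(\Phi)=\bigoplus_{|I|=p}\Phi(F_I),
$$
with alternating boundary maps, and denote its homology by $H_p(\Phi)$. A short exact sequence of functors gives a long exact sequence in homology.

For a flat $Y\supseteq T$, let $P_Y(G)=\mathbb K$ if $Y\subseteq G$, and $P_Y(G)=0$ otherwise. The maps between its nonzero values are identities. Then $K_\bullet(P_Y)$ is the augmented chain complex of the simplex on $\{i:Y\subseteq F_i\}$. Consequently,

$$
\begin{aligned}
&H_\bullet(P_Y)=0 &&\text{if }Y\text{ lies in some }F_i,\\
&H_0(P_Y)=\mathbb K &&\text{otherwise.}
\end{aligned}
\tag{3.1}
$$

**Corollary 3.1.** *Under the hypotheses of Theorem 1.3, the functor $W(G)=\langle G\rangle/\langle T\rangle$ satisfies $H_p(W)=0$ for $p<s$.*

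*Proof.* The dual of the degree-zero part of $C^\bullet$ is $K_\bullet(X^*)$, where
$$
X^*(G)=X_G^*=V^*/\langle G\rangle .
$$
Thus $H_p(X^*)=0$ for $p\le s$. Consider the exact sequence
$$
0\longrightarrow W\longrightarrow V^*/\langle T\rangle\longrightarrow X^*\longrightarrow0.
$$
The middle functor is constant, so it is a sum of copies of $P_T$ and has no homology. Hence $H_p(W)\cong H_{p+1}(X^*)$. ∎

A representation of a simple matroid is *formal* if its space of linear relations is spanned by the relations supported on triangles.

**Corollary 3.2.** *Suppose that $\mathcal A$ carries a free multiplicity, and let $N$ be an interval of $M(\mathcal A)$.*

1. *The natural representation of $N$ is formal. In particular, $N\not\cong U_{3,4}$.*
2. *$N\not\cong M^*(K_{3,3})$.*

*Proof.* By Lemma 2.3, we may replace $\mathcal A$ by a localization and assume that $N$ is the interval between $T$ and $E$. We identify the flats of $N$ with the flats containing $T$. Then $W(G)$ is the span of $G$ in the natural representation.

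(1) The assertion is clear in rank at most two. In higher rank, let $F_1,\dots,F_k$ be all the lines of $N$, and take $s=2$. Corollary 3.1 gives an exact sequence
$$
\bigoplus_{i<j}W(F_i\cap F_j)\longrightarrow\bigoplus_iW(F_i)\longrightarrow W(E)\longrightarrow0.
$$

Let $R\subseteq\mathbb K^{E(N)}$ be the span of the triangle relations. Every relation supported on a line belongs to $R$. So there is a linear map $W(F_i)\to\mathbb K^{E(N)}/R$ sending each representing vector to the class of its coordinate vector. These maps agree on pairwise intersections and are jointly surjective. They therefore induce a surjection
$$
W(E)\longrightarrow\mathbb K^{E(N)}/R.
$$
It follows that $\dim R\ge|E(N)|-\operatorname{rk}N$, so $R$ is the whole relation space. Finally, $U_{3,4}$ has a nonzero relation but no triangle.

(2) Suppose that $N\cong M^*(K_{3,3})$. View its elements as the cells of a $3\times3$ array. Its six triangles are the rows and columns. Its hyperplanes are the complements of the cycles of $K_{3,3}$. Each is either an independent triple or the union of a row and a column. Hence, in every proper flat, the triangles give a basis of the relation space.

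The relation space of $N$ itself has dimension $9-4=5$. Each cell lies in exactly one row and one column. Thus, in a dependency among the six triangle relations, any one coefficient determines all the others. The space of such dependencies is therefore at most one-dimensional. Since six vectors in a five-dimensional space are dependent, it is exactly one-dimensional, and the triangle relations span.

We obtain an exact sequence of functors
$$
0\longrightarrow P_E\longrightarrow\bigoplus_{\tau}P_\tau\longrightarrow\bigoplus_eP_e\longrightarrow W\longrightarrow0,
$$
where $\tau$ runs over the six triangles and $e$ over the nine points.

Take $F_1,\dots,F_k$ to be all the hyperplanes of $N$. By (3.1), the two middle functors have no homology, so
$$
H_2(W)\cong H_0(P_E)=\mathbb K.
$$
This cover satisfies the hypothesis of Theorem 1.3 with $s=3$. Corollary 3.1 then gives $H_2(W)=0$, a contradiction. ∎

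## 4. Formal planes and binary matroids

We first describe the rank-three intervals that can occur when there is no whirl.

**Lemma 4.1.** *Let $N$ be a simple matroid of rank three that has a formal representation and contains neither $\mathcal W^3$ nor $F_7$. Then at least one of the following holds.*

1. *$E(N)$ is a union of two lines.*
2. *$N\cong M(K_4)$.*
3. *Both $U_{2,6}$ and $U_{3,6}$ are minors of $N$.*

*Proof.* Let $\Gamma$ be the bipartite incidence graph between the points and the long lines of $N$. It has no cycle of length four.

*Case 1: $\Gamma$ is a forest.* Suppose that there are $n$ points and $b$ long lines, and that $\Gamma$ has $c$ components. Counting edges gives $\sum_L|L|=n+b-c$, where $L$ runs over the long lines. By formality,
$$
n-3\le\sum_L(|L|-2)=n-b-c.
$$
Hence $b+c\le3$. So $N$ consists of three points, of a long line and a point, or of two long lines with a common point. In each case (1) holds.

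*Case 2: $\Gamma$ has a cycle of length six.* Choose a third point on each of its three lines. The six points obtained do not form $\mathcal W^3$, so they form a copy $K$ of $M(K_4)$. Label them so that the triangles of $K$ are
$$
abc,\qquad ab'c',\qquad a'bc',\qquad a'b'c.
$$
If $K=E(N)$, then (2) holds. Otherwise, we claim that a point $x\notin K$ lies on no line through two points of $K$. By symmetry, there are two possibilities to exclude.

If $x$ lies on $abc$, then the vertices $a,b,c'$, together with the points $x,a',b'$ on their sides, form $\mathcal W^3$.

If $x$ lies on $aa'$, consider the vertices $a,a',b$ and the points $x,c,c'$ on their sides. The absence of $\mathcal W^3$ forces $x$ to lie on $cc'$. Using the vertices $a,a',c$ instead forces $x$ to lie on $bb'$. Then $K\cup\{x\}$ is $F_7$. This proves the claim.

Fix $x\notin K$. Contracting $x$ now gives a $U_{2,6}$-minor on $K$. Since $K$ spans $x$, formality puts $x$ in a triangle. By the claim, this triangle contains another point $y\notin K$, and the line $xy$ contains at most one point of $K$. Delete from $K$ one of the pairs $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$, so that no remaining point lies on $xy$. The four remaining points, together with $x$ and $y$, form $U_{3,6}$. Thus (3) holds.

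*Case 3: $\Gamma$ has girth $2k\ge8$.* Take a shortest cycle
$$
L_1,p_1,L_2,p_2,\dots,L_k,p_k,
$$
and choose $q_i\in L_i\setminus\{p_{i-1},p_i\}$, with indices modulo $k$.

A path that joins two vertices of this cycle and uses none of its edges or other vertices has length at least $k$. If its length is $k$, then its ends are antipodal on the cycle. Consequently, the $p_i$ and $q_i$ are $2k$ distinct points, and those on $L_i$ are exactly $p_{i-1},p_i,q_i$.

Any other long line through two of these points gives such a path of length at most four. This is possible only if $k=4$ and the two points are $q_i$ and $q_{i+2}$. In particular, no other line contains three of the $2k$ points.

It follows that $q_1,q_2,q_3,q_4,p_1,p_3$ form $U_{3,6}$. Also, $p_1,p_2,p_3,q_2,q_3,q_4$ form $U_{2,6}$ in $N/q_1$. Again (3) holds. ∎

Intervals are the *induced minors* of Douthitt and Oxley, who proved closely related exclusion theorems for chordal binary matroids [DO]. The version we need has a short proof from Tutte's theorem.

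**Lemma 4.2.** *Let $N$ be a simple binary matroid with no $F_7$-minor. If no interval of $N$ is isomorphic to $U_{3,4}$ or $M^*(K_{3,3})$, then $N$ is the cycle matroid of a chordal graph.*

*Proof.* Suppose first that $N$ has a minor $Q$ isomorphic to $F_7^*$ or $M^*(K_{3,3})$. By (2.1), there is a rank-four interval $N'$ with
$$
E(Q)\subseteq E(N')\subseteq\mathbb F_2^4\setminus\{0\}.
$$

Seven lines of $\operatorname{PG}(3,2)$ pass through any $e\in E(Q)$, and exactly six of them contain another point of $Q$. For $F_7^*$, this holds because there are seven points and no triangles. For $M^*(K_{3,3})$, there are nine points, each in two triangles.

Assume that $x\in E(N')\setminus E(Q)$. Translation by $x$ is an involution without fixed points, and $|E(Q)|$ is odd. Hence some $e\in E(Q)$ satisfies $e+x\notin E(Q)$. Then $\{e,x,e+x\}$ is the seventh line through $e$, and $N'/e$ simplifies to $F_7$. This is excluded, so $N'=Q$.

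By hypothesis, $N'\not\cong M^*(K_{3,3})$. The case $N'\cong F_7^*$ is also impossible, because its four-element circuits are flats isomorphic to $U_{3,4}$. So neither matroid is a minor of $N$.

Suppose next that $M^*(K_5)$ is a minor, and choose an interval $N'$ containing it. The four edges $va,vb,vc,vd$ at a vertex $v$ of $K_5$ form a circuit of $M^*(K_5)$. This circuit is not a flat of $N'$. After relabelling, $N'$ therefore has a point $x$ that forms a triangle with $va,vb$ and a triangle with $vc,vd$.

Split $v$ into two vertices joined by an edge $x$, with $v_1$ adjacent to $a,b$ and $v_2$ adjacent to $c,d$. Call the resulting graph $G'$. Then $M^*(G')\setminus x=M^*(K_5)$, and $\{x,va,vb\}$ is a triangle of $M^*(G')$. These data determine a binary extension, so $N'$ contains $M^*(G')$. But $G'$ contains $K_{3,3}$, with parts $\{v_1,c,d\}$ and $\{v_2,a,b\}$. This gives an $M^*(K_{3,3})$-minor, which we have already excluded.

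Tutte's theorem now gives $N\cong M(G)$ for a simple graph $G$. The edges of an induced cycle of length $k\ge4$ would form a flat, and contracting $k-4$ of them would give the interval $U_{3,4}$. Hence $G$ is chordal. ∎

## 5. Restrictions of free arrangements

Let $\mathcal C$ be the class generated by direct sums and parallel connections from cycle matroids of chordal simple graphs and simple matroids of rank at most two.

**Lemma 5.1.** *Every matroid in $\mathcal C$ is supersolvable.*

*Proof.* We show that each element $e$ of a rank-$r$ matroid in $\mathcal C$ begins a maximal chain of nonempty flats
$$
\{e\}=G_1\subset G_2\subset\cdots\subset G_r
$$
such that the line through any two points of $G_i\setminus G_{i-1}$ meets $G_{i-1}$. Such a chain is modular. Indeed, a hyperplane meeting every line is modular, and modularity is transitive [O, Corollary 6.9.3 and Proposition 6.9.7].

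The assertion is clear in rank at most two. For a chordal graph, use a perfect elimination ordering that ends with the two ends of $e$. Such an ordering exists by Dirac's theorem that a noncomplete chordal graph has two nonadjacent simplicial vertices [Di].

Suppose that $N$ is the parallel connection of $N_1$ and $N_2$ at $p$, and that $e\in E(N_1)$. Take a chain for $N_1$ beginning at $e$, and a chain $(G'_j)$ for $N_2$ beginning at $p$. Continue the first chain with the flats $E(N_1)\cup G'_j$ for $j\ge2$. The resulting chain has the required property. For a direct sum, use any such chain for $N_2$ and start with $j=1$. ∎

*Proof of Theorem 1.2.* We prove by induction on rank that every interval $N$ of $M(\mathcal B)$ belongs to $\mathcal C$. Such an $N$ is also an interval of the matroid of the ambient arrangement. Corollary 3.2 therefore applies to $N$ and to all its intervals, and the excluded-minor hypotheses are inherited.

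There is nothing to prove in rank at most two. If $N$ is disconnected, its components are intervals of smaller rank, and induction applies.

Suppose that $N$ is connected and has a $2$-separation $(Y_1,Y_2)$. Put $F_i=\operatorname{cl}(Y_i)$, so that
$$
\operatorname{rk}F_1+\operatorname{rk}F_2=\operatorname{rk}N+1.
$$
By simplicity, both flats have rank at least two. Hence both are proper.

Every triangle has two points in one of these flats, and so lies in that flat. If $F_1$ and $F_2$ were disjoint, formality would make the relation space of $N$ the direct sum of their relation spaces. This would give $\operatorname{rk}F_1+\operatorname{rk}F_2=\operatorname{rk}N$, a contradiction.

Thus the two flats meet. Their spans intersect in a one-dimensional space, so their intersection is a single point. Therefore $N$ is the parallel connection of $N|F_1$ and $N|F_2$ at that point, and induction gives $N\in\mathcal C$.

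Finally, let $N$ be $3$-connected of rank at least three. If $N$ were nonbinary, then (2.2) would give a $U_{3,5}$-minor. By (2.1), some rank-three interval would contain five points with no three collinear. That interval is neither $M(K_4)$ nor a union of two lines, and it is formal by Corollary 3.2. Lemma 4.1 would then give both $U_{2,6}$ and $U_{3,6}$ as minors, contrary to hypothesis.

So $N$ is binary. Corollary 3.2 and Lemma 4.2 show that it is the cycle matroid of a chordal graph. This finishes the induction. By Lemma 5.1, $\mathcal B$ is supersolvable and hence free. ∎

*Proof of Theorem 1.1.* A regular matroid has no $F_7$-minor. Under either (1) or (2), Corollary 3.2 applies to every interval of $M(\mathcal B)$, and Lemma 4.2 gives (4). Condition (4) implies (3) by Lemma 5.1. Condition (3) implies (1) by taking the empty flat, and it implies (2) by taking $m=1$. ∎

## 6. Consequences and a nonfree restriction

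The first consequence completes the reduction of two classification problems to the graphic case.

**Corollary 6.1.** *Let $\mathcal B$ be an essential unimodular arrangement. Suppose that $\mathcal B$ carries a free multiplicity, or that it is the set of linear parts of an affine arrangement with free cone. Then $\mathcal B$ is linearly isomorphic to the essentialized graphic arrangement of a chordal graph.*

*Proof.* In the second case, $\mathcal B$ is the restriction of the cone to the hyperplane at infinity. In both cases, Theorem 1.1 identifies its matroid. Any two representations of a binary matroid over a given field are projectively equivalent, by the theorem of Brylawski and Lucas [O, Section 6.6]. This gives the linear isomorphism. ∎

Thus the classifications of free graphic multiarrangements and free graphic deformations in [G] account for all unimodular ones. For example, if $G$ is nonplanar, then an arrangement realizing the simplification of $M^*(G)$ has no free multiplicity and no deformation with free cone. It is not a restriction of any free arrangement. The same holds for realizations of $R_{10}$.

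**Corollary 6.2.** *Suppose that $\operatorname{char}\mathbb K\ne2$. Let $\mathcal M$ be a minor-closed class of matroids that omits $U_{2,6}$ or $U_{3,6}$, such as any minor-closed class of ternary or quaternary matroids. Then the following two conditions are equivalent.*

1. *Every restriction of a free arrangement over $\mathbb K$ whose restricted matroid lies in $\mathcal M$ is free.*
2. *$\mathcal W^3\notin\mathcal M$.*

*Proof.* The Fano matroid is not representable over $\mathbb K$, so Theorem 1.2 shows that (2) implies (1).

For the converse, we verify the rank-four example from [D, DW]. Consider the arrangement defined by
$$
z\,(x_1^2-z^2)(x_2^2-z^2)(x_3^2-z^2)\,(x_1-x_2)(x_2-x_3)(x_1+x_3).
$$
The first seven hyperplanes form a supersolvable arrangement with exponents $(1,2,2,2)$. Add the last three in the displayed order. The restrictions to the added hyperplanes are, up to coordinates, defined by
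$$
P,\qquad P\,(u-v),\qquad P\,(u-v)(u+v),
\qquad\text{where }P=z(u^2-z^2)(v^2-z^2).
$$

We use Terao's addition theorem [OT, Theorem 4.51]. If the deletion is free with exponents $(d_1,\dots,d_\ell)$ and the restriction is free with exponents $(d_1,\dots,d_{\ell-1})$, then the arrangement is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell+1)$.

The first of the three plane arrangements is supersolvable with exponents $(1,2,2)$. The two added lines meet the preceding ones in three and four points, respectively. The other two plane arrangements are therefore free, with exponents $(1,2,3)$ and $(1,3,3)$. Applying the theorem in rank four now gives the successive exponents
$$
(1,2,2,3),\qquad(1,2,3,3),\qquad(1,3,3,3).
$$

The restriction of this free arrangement to $z=0$ is defined by
$$
x_1x_2x_3(x_1-x_2)(x_2-x_3)(x_1+x_3).
$$
The last three forms are independent, so its matroid is $\mathcal W^3$. Its characteristic polynomial is $(t-1)(t^2-5t+7)$. By Terao's factorization theorem, the characteristic polynomial of a free arrangement has only integer roots [OT, Theorem 4.137]. This restriction is therefore not free. ∎

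**Remark 6.3.** This example shows that $\mathcal W^3$ must be excluded in Theorem 1.2. The exclusion of $F_7$ is needed for supersolvability, because Ziegler constructed a free arrangement over $\mathbb F_2$ that is not supersolvable [Z2, Example 4.2]. The assumption on uniform minors is used only to eliminate the third alternative of Lemma 4.1.
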